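\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\oP}{o_{\mathbb P}(1)}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Eigenvectors of outliers for full rank deformations of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic shape of the left and right eigenvectors of the outliers of $A+Y$, where $A$ is deterministic, of any rank and norm, and $Y$ has i.i.d.\ entries. The entries only have to satisfy Lindeberg's condition, which allows a finite second moment and any diverging average degree. Both stable and unstable outliers are covered. A matching upper bound, valid for bulk and edge eigenvectors too, gives the full phase transition for the overlap with a spike.
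\end{abstract}

\section{Introduction}

Our object of study is the deformed i.i.d.\ matrix
$$M_N=A_N+Y_N,$$
under the following hypotheses.
\begin{itemize}
\item $\sigma>0$ is fixed.
\item $Y_N$ is an $N\times N$ matrix of independent copies of a real or complex random variable $y_N$. For every $\varepsilon>0$,
\begin{equation}\label{lind}
\E y_N=0,\qquad N\E|y_N|^2=\sigma^2,\qquad N\E\big[|y_N|^2\mathbf 1_{|y_N|>\varepsilon}\big]\to0 .
\end{equation}
\item $A_N$ is any deterministic $N\times N$ complex matrix. Nothing is assumed about its rank, its norm or the convergence of its spectrum.
\end{itemize}

\begin{remark}\label{sparse}
Let $\chi$ be centered with variance one, and let $\mathsf b$ be an independent Bernoulli variable of parameter $K_N/N$. Then $y_N=\sigma\mathsf b\chi/\sqrt{K_N}$ satisfies \eqref{lind} as soon as $K_N\to\infty$. The usual dense model is the case $K_N=N$.
\end{remark}

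We drop the index $N$, and write $\tr=N^{-1}\Tr$ and $\langle x,x'\rangle=x^*x'$. An \emph{eigenpair} $(\lambda,v)$ of $M$ satisfies $Mv=\lambda v$ and $\|v\|=1$. For $z\in\C$ and a fixed $\delta\in(0,1)$, set
$$H(z)=(A-z)^*(A-z),\qquad \Gamma(z)=\max\big(H(z),\delta^2\big)^{-1},\qquad\varphi(z)=\sigma^2\tr\Gamma(z),$$
where the maximum is taken in the sense of functional calculus. Let $\Pi(z)$ be the spectral projection of $H(z)$ on $[0,\delta^2)$. For a fixed integer $r$, the \emph{outlier region} is
$$\mathcal O(r,\delta)=\big\{z:\ |z|\le1/\delta,\ \operatorname{rank}\Pi(z)\le r,\ \varphi(z)\le1-\delta\big\}.$$

The eigenvalues of $M$ are well understood. Tao \cite{Tao} located the outliers when $A$ has bounded rank, and Bordenave and Capitaine \cite{BC} treated deformations of full rank. In the setting of \cite{BC}, the spectral measure of $H(z)$ has a limit $\nu_z$. A point $z$ lies outside the limiting spectrum of $M$ when $0\notin\operatorname{supp}\nu_z$ and $\sigma^2\int t^{-1}d\nu_z(t)<1$. Moreover $A$ is a bounded rank perturbation of a matrix $A'$ such that $A'-z$ is well conditioned on the compact set under study. That compact set is then contained in $\mathcal O(r,\delta)$, for suitable $r,\delta$ and large $N$.

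Two kinds of outliers appear in \cite{BC}. Stable outliers approach eigenvalues of $A$. Unstable ones keep a random position in the limit, as happens when $A$ is a Jordan block; see \cite{BCC} for Toeplitz matrices. For bounded rank, the location of the outliers is also known under a second moment and for sparse noise \cite{Han,HLN}.

In Hermitian models, the eigenvectors of outliers were described in \cite{Paul,BGN} for finite rank, and in \cite{C13,BBCF,C18} for full rank. Much less is known for $M$. The closest result is due to Hachem, Louvaris and Najim.

\begin{theorem}[\cite{HLN}]\label{HLN}
In the model of Remark \ref{sparse}, assume that $\sigma=1$, that $\chi$ is sub-Gaussian and that $K_N/\log^9N\to\infty$. Let $A=x_1x_2^*$, with $x_1,x_2$ bounded and $\theta=\langle x_2,x_1\rangle$ such that $\liminf|\theta|>1$. Let $v$ be a unit eigenvector for the eigenvalue of $M$ of largest modulus. Then $|\langle x_1,v\rangle|^2/\|x_1\|^2-(1-|\theta|^{-2})\to0$ in probability.
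\end{theorem}

A finite rank version, still with a growth condition on $K_N$, is given in \cite{GL}. Other works on deformations of finite rank concern invariant ensembles \cite{BP}, left-right overlaps \cite{DFT} and very sparse matrix completion \cite{BCN}. For Toeplitz matrices, eigenvectors have been studied when the noise is polynomially small \cite{BVZ,Basak}. We know of no description of the outlier eigenvectors of $M$ for a deformation of full rank, for unstable outliers, or under a second moment only.

We provide one in all these cases at once. Below, $\oP$ denotes a term whose supremum over all the eigenpairs (or points $z$) under consideration tends to zero in probability.

\begin{theorem}\label{main}
Fix $r$ and $\delta$. With probability tending to one, every eigenpair $(\lambda,v)$ of $M$ with $\lambda\in\mathcal O(r,\delta)$ has a decomposition
$$v=\sqrt{1-\varphi(\lambda)}\;w+\xi,\qquad\|w\|=1,$$
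with the following properties, for any deterministic matrices $B=B_N$ of bounded norm.
\begin{itemize}
\item[(i)] $\|(A-\lambda)w\|=\oP$.
\item[(ii)] $\langle w,B\xi\rangle=\oP$ and $\langle\xi,B\xi\rangle=\sigma^2\tr\big(B\Gamma(\lambda)\big)+\oP$.
\item[(iii)] Let $(\bar\lambda,\tilde v)$ be an eigenpair of $M^*$, and let $\tilde w$ be the unit vector in its decomposition. Then
$$\langle\tilde v,Bv\rangle=(1-\varphi(\lambda))\langle\tilde w,Bw\rangle+\oP.$$
\end{itemize}
\end{theorem}

Taking $B=xx^*$ in (ii) shows that $\langle x,v\rangle=\sqrt{1-\varphi(\lambda)}\,\langle x,w\rangle+\oP$ for any deterministic unit vector $x$. When $r=1$, (i) identifies $w$, up to a phase and a vanishing error, with the right singular vector of $A-\lambda$ for its least singular value. When $r\geq2$, we do not study the law of $w$ inside the approximate kernel of $A-\lambda$.

The second theorem shows that this overlap is never exceeded. It makes no assumption on the singular values of $A-\lambda$, and so applies in the bulk and at the edge.

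\begin{theorem}\label{all}
Fix $\delta$, and let $x=x_N$ be a deterministic unit vector. The eigenpairs of $M$ with $|\lambda|\le1/\delta$ satisfy
$$|\langle x,v\rangle|^2\le\big(1-\varphi(\lambda)\big)_+\,\|\Pi(\lambda)x\|^2+\oP .$$
\end{theorem}

Together, the two theorems give the phase transition for a spike, whatever its Jordan structure.

\begin{corollary}\label{spike}
Let $\theta=\theta_N$ be an eigenvalue of $A$ with $|\theta|\le1/\delta$. Assume that the orthogonal projection $P$ onto $\ker(A-\theta)$ has rank at most $r$, and that $A-\theta$ has no singular value in $(0,\delta)$.
\begin{itemize}
\item[(i)] If $(\lambda,v)$ is an eigenpair of $M$ such that $\lambda-\theta\to0$ in probability, then
$$\|Pv\|^2=\big(1-\varphi(\theta)\big)_++\oP .$$
\item[(ii)] Assume also that $r=1$, that $\varphi(\theta)\le1-\delta$, and that the unit right and left eigenvectors $x,\tilde x$ of $A$ for $\theta$ satisfy $|\langle\tilde x,x\rangle|\ge\delta$. Then, with probability tending to one, $M$ has exactly one eigenvalue $\lambda$ in a disc of fixed radius around $\theta$. It satisfies $\lambda=\theta+\oP$, and its condition number is
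$$\frac1{|\langle\tilde v,v\rangle|}=\frac1{(1-\varphi(\theta))\,|\langle\tilde x,x\rangle|}+\oP .$$
\end{itemize}
\end{corollary}

\begin{remark}[Bounded rank]
If $A$ has bounded rank and $|\theta|\ge\delta$, then $\varphi(\theta)=\sigma^2/|\theta|^2+O(1/N)$. For $A=x_1x_2^*$, the nonzero singular values of $A-\theta$ are at least $|\theta|$, so Corollary \ref{spike} applies. By \cite{HLN}, the outlier is the eigenvalue of largest modulus whenever $K_N\to\infty$. Hence Theorem \ref{HLN} holds for every $\chi$ of finite variance and every $K_N\to\infty$.

The condition $K_N\to\infty$ cannot be dropped. If $K_N$ stays bounded and $A=\theta e_1e_1^*$, the first column of $Y$ vanishes with probability bounded below, and $e_1$ is then an eigenvector of $M$.
\end{remark}

\begin{remark}[Unstable outliers]\label{jordan}
Let $A=\sum_{i<N}e_ie_{i+1}^*$ and $\sigma<1$. For eigenvalues in a compact subset of $\{|z|^2<1-\sigma^2\}$ and each fixed $j$,
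$$|v_j|^2=\big(1-\sigma^2-|\lambda|^2\big)\,|\lambda|^{2(j-1)}+\oP .$$
The remaining mass $\sigma^2/(1-|\lambda|^2)$ is equidistributed: a deterministic set of $\alpha N$ coordinates carries a fraction $\alpha+\oP$ of $\|\xi\|^2$.
\end{remark}

Section 2 reduces the theorems to two propositions, which are proved in Sections 3 and 4. Section 5 completes the proofs. A truncation lemma used in Sections 3 and 4 is proved in the Appendix.

\section{Sketch of the proof}

An eigenvector of $M$ is a null vector of the Information-Plus-Noise type matrix $(M-\lambda)^*(M-\lambda)$. Indeed, $1-\varphi$ is the value of Capitaine's overlap formula \cite{C18} for square matrices and a spike at $0$. Under the hypotheses of \cite{C18}, the supercritical case of Corollary \ref{spike}(i) can be deduced from that formula, thanks to a gap in the singular values of $M-\theta$.

Two obstacles arise here. An unstable outlier has no deterministic location. Also, under \eqref{lind}, large entries of $Y$ create small singular values of $M-z$ and destroy the gap. We proceed in two steps.

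\medskip\noindent{\bf Step A.} Near a point of $\mathcal O(r,\delta)$ we write $A=A'+A''$, where $A''$ has rank at most $r$ and $A'-z$ is well conditioned. An eigenvector then satisfies $v=(\lambda-A'-Y)^{-1}A''v$. The norm of this resolvent need not stay bounded, but its action on a deterministic vector can be controlled uniformly in the spectral parameter.

\begin{proposition}\label{propA}
Fix $\rho,K>0$ and $q\in(0,1)$. Let $A'$ and $z_0$ be deterministic. Assume that, for $|z-z_0|<4\rho$, the resolvent $R=R(z)=(z-A')^{-1}$ exists and satisfies
$$\|R\|\le K,\qquad\psi=\psi(z):=\sigma^2\tr R^*R\le q.$$
Then, with probability tending to one, $G=(z-A'-Y)^{-1}$ exists for all $|z-z_0|\le\rho$. Set $E=G-R$. For deterministic $x,x',B$ of bounded norm, uniformly in $|z-z_0|\le\rho$,
\begin{gather}
\langle x',Ex\rangle=\oP,\qquad\langle Rx',BEx\rangle=\oP,\label{A1}\\
\langle Ex',BEx\rangle=\frac{\sigma^2\tr(BRR^*)}{1-\psi}\,\langle Rx',Rx\rangle+\oP,\label{A2}\\
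\langle x',GBGx\rangle=\langle x',RBRx\rangle+\oP.\label{A3}
\end{gather}
\end{proposition}

Under a fourth moment, estimates like the first one in \eqref{A1} go back to \cite{Tao,BC}. Our proof uses the $L^2$ method for characteristic polynomials of Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG}; see also \cite{BZ,Han,HLN}. The additional observation is that the method applies to the vector $\adj(I-tRY)x$, with a bound that does not depend on the dimension.

\medskip\noindent{\bf Step B.} For Theorem \ref{all}, we bound $|\langle x,v\rangle|^2$ by the resolvent of $(M-z)^*(M-z)$, as is usual in delocalization arguments \cite{AEK}. We then read the overlap from a subordination function, as in \cite{C13,C18}. An upper bound does not require a gap.

\begin{proposition}\label{propB}
Fix $\eta>0$. Let $T=T_N$ be any deterministic matrix and $x$ a deterministic unit vector. There is a deterministic $\omega=\omega_N\ge\eta$ such that
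\begin{gather}
\eta/\omega=1-\sigma^2\tr(\omega^2+T^*T)^{-1}+o(1),\label{B1}\\
\eta\big\langle x,\big(\eta^2+(T+Y)^*(T+Y)\big)^{-1}x\big\rangle=\omega\big\langle x,(\omega^2+T^*T)^{-1}x\big\rangle+\oP.\label{B2}
\end{gather}
\end{proposition}

Equation \eqref{B1} is a form of the equation of Dozier and Silverstein \cite{DS}. We include a proof because we need \eqref{B2} under \eqref{lind} alone and for unbounded $T$.

\section{Proof of Proposition \ref{propA}}

Let $\hat Y$, $\epsilon=\epsilon_N$ and $\hat\sigma$ be given by Lemma \ref{trunc}. The entries of $\hat Y$ are i.i.d., centered, bounded by $\epsilon\to0$, and have variance $\hat\sigma^2/N$.

\begin{lemma}\label{L2}
Let $R$ and $x$ be deterministic, set $\psi=\sigma^2\tr R^*R$, and write
$$\det(I-tRY)=\sum_kf_kt^k,\qquad\adj(I-tRY)\,x=\sum_kh_kt^k .$$
Then
\begin{equation}\label{coef}
\E|f_k|^2\le\psi^k,\qquad\E\|h_k\|^2\le(k+1)\psi^k\|x\|^2 .
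\end{equation}
If $R$ and $x$ have bounded norm and $k$ is fixed, then $\|(RY)^kx\|$ is tight, and
\begin{equation}\label{transfer}
\Tr(RY)^k-\Tr(R\hat Y)^k=\oP,\qquad\|(RY)^kx-(R\hat Y)^kx\|=\oP .
\end{equation}
\end{lemma}

\begin{proof}
Products of distinct entries of $Y$, indexed by different sets of entries, are orthogonal in $L^2$. So the minors $\det Y_{IJ}$ with $|I|=|J|=k$ are orthogonal, with squared norm $k!(\sigma^2/N)^k$. By the Cauchy--Binet formula,
$$f_k=(-1)^k\sum_{|I|=|J|=k}\det R_{JI}\,\det Y_{IJ}.$$
By Hadamard's inequality, $\sum_J|\det R_{JI}|^2=\det(R^*R)_{II}\le\prod_{i\in I}\|Re_i\|^2$. The sum of these products over $I$ is at most $(\Tr R^*R)^k/k!$. This proves the first bound.

By Schur's complement formula, the $j$-th coordinate of $\adj(I-tRY)x$ is
$$\det\begin{pmatrix}x_j&-te_j^*RY\\x&I-tRY\end{pmatrix}
=\sum_k(-t)^k\sum_{|I|=|J|=k}\det\begin{pmatrix}x_j&R_{jI}\\x_J&R_{JI}\end{pmatrix}\det Y_{IJ}.$$
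The coefficient of $\det Y_{IJ}$ vanishes if $j\in J$. Otherwise it is, up to sign, the minor with rows $J\cup\{j\}$ of the matrix with columns $x$ and $Re_i$, $i\in I$. Each set of $k+1$ rows arises from $k+1$ pairs $(j,J)$. Hence the sum of the squared moduli over $(j,J)$ is $k+1$ times a Gram determinant, and is at most
$$(k+1)\|x\|^2\prod_{i\in I}\|Re_i\|^2 .$$
The second bound follows as before.

Let $\hat f_k,\hat h_k$ be the coefficients built on $\hat Y$. The differences between a product of $k$ distinct entries of $Y$ and the same product for $\hat Y$ are again orthogonal. By Lemma \ref{trunc} and a telescopic sum, they have squared norm $o(N^{-k})$. The same computation therefore gives $\E|f_k-\hat f_k|^2+\E\|h_k-\hat h_k\|^2\to0$. Finally, as formal power series,
\begin{equation}\label{formal}
\sum_{k\ge1}\frac{t^k}k\Tr(RY)^k=-\log\sum_kf_kt^k,\qquad\sum_{k\ge0}t^k(RY)^kx=\frac{\sum_kh_kt^k}{\sum_kf_kt^k}.
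\end{equation}
Since $f_0=1$, both $\Tr(RY)^k$ and $(RY)^kx$ are fixed polynomials in the $f_j,h_j$ with $j\le k$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{words}
Let the matrices $B,R,C_p,C'_p$ and the vectors $x,x'$ be deterministic, of bounded norm. Set $X_0=x$ and $X_k=\hat YC_{k-1}\hat Y\cdots C_1\hat Yx$. Define $X'_l$ in the same way from $x'$ and the $C'_p$.
\begin{itemize}
\item[(i)] For fixed $k,l$ with $k+l\ge1$,
$$\langle X_l',BX_k\rangle=\mathbf 1_{k=l}\,\sigma^{2k}\,\langle x',x\rangle\,\tr B\prod_{p<k}\tr(C_p'^*C_p)+\oP .$$
\item[(ii)] For fixed $k\ge1$, $\ \E|\Tr(R\hat Y)^k|^2\le(k+1)(\sigma^2\tr R^*R)^k+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Q=\langle X'_l,BX_k\rangle$, and expand $\E Q$, $\E|Q|^2$ and $\E|\Tr(R\hat Y)^k|^2$ in matrix entries. Call each occurrence of an entry of $\hat Y$, or of its conjugate, a \emph{slot}. A slot $a$ has a row index $i_a$ and a column index $j_a$, and each of them occurs in exactly one deterministic factor.

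In a chain $X_k$, the row index of a slot $a$ is linked by an entry of some $C_p$ to the column index of the next slot $a^+$. There are two exceptions. The column index of the first slot occurs in a coordinate of $x$. The row index of the last slot is linked by $B$ to that of the last slot of the other chain in the same scalar product, or occurs in a vector coordinate if that chain is empty. In a trace, $a\mapsto a^+$ is a cyclic shift and there are no exceptions. No factor contains two column indices.

By the moment-cumulant formula, each expectation equals
$$\sum_\pi S_\pi\prod_{b\in\pi}\kappa_b .$$
Here $\pi$ runs over the partitions of the slots without singletons, and $\kappa_b$ is a joint cumulant of order $|b|$ of one entry and its conjugate. The term $S_\pi$ is the sum of the deterministic factors over all indices that are constant on the blocks. Since $\epsilon\ge N^{-1/2}$, we have $|\kappa_b|\le C\epsilon^{|b|-2}/N$.

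Fix the row indices. The column index of a block occurs in at least two factors, each of which is a coordinate of a vector of bounded norm. By the Cauchy--Schwarz inequality, the sum over this index is $O(1)$. Hence $|S_\pi|\le CN^{|\pi|}$, and the partitions with a block of size at least three contribute $O(\epsilon)$.

Now let $\pi$ consist of $m$ pairs. Form the graph whose vertices are the $2m$ indices and whose edges are the matrix factors. Its components are cycles, and paths ending at vector factors. In $S_\pi$, a cycle contributes a trace, which is $O(N)$, and a path contributes $O(1)$. Every cycle contains a row index. So the contribution of $\pi$ is $O(1/N)$ unless each of the $m$ row indices lies on a cycle with no other row index. This condition forces, for each pair $\{a,a'\}\in\pi$, one of the following:
\begin{itemize}
\item $a$ and $a'$ are the last slots of the two chains of one scalar product;
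\item neither is a last slot, and $\{a^+,a'^+\}\in\pi$.
\end{itemize}

In (i), iterating this rule shows that paired slots belong to the two chains of one scalar product, at equal distance from their ends. Thus $k=l$, and only one pairing survives. In $\E Q$, it contributes the stated expression with $\hat\sigma$ in place of $\sigma$. In $\E|Q|^2$, it contributes the squared modulus of that expression. This proves (i).

In (ii), the pairing has to commute with the shift on two cycles of length $k$. There are $k$ such pairings that join the two cycles, and at most one that does not. For each of them, $S_\pi$ is a product of $k$ traces of modulus at most $\Tr R^*R$, and $|\kappa_b|\le\hat\sigma^2/N$. This proves (ii).
\end{proof}

From now on we work under the hypotheses of Proposition \ref{propA}. After a translation, $z_0=0$. Choose $1<t_1<t_2$ with $qt_2^2<1$, and set
$$\zeta_k(z)=(R(z)Y)^kR(z)x.$$

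\begin{lemma}\label{decay}
There is a tight sequence of random variables $\Xi_N$ such that, with probability tending to one, for all $|z|\le2\rho$ the matrix $I-R(z)Y$ is invertible and
$$\|\zeta_k(z)\|\le\Xi_N\,t_1^{-k}\qquad\text{for all }k\ge0.$$
\end{lemma}

\begin{proof}
Let $F_N(z,t)=\det(I-tR(z)Y)$ and $h(z,t)=\adj(I-tR(z)Y)R(z)x$. Their coefficients in $t$ are analytic in $z$. By \eqref{coef} and the mean value inequality in $z$,
\begin{equation}\label{sup}
\E\sup_{|z|\le3\rho,\ |t|\le t_2}\big(|F_N|+\|h\|\big)\le C\sum_k\sqrt{(k+1)q^k}\;t_2^k<\infty .
\end{equation}
By Montel's theorem, $(F_N)$ is tight in the space of analytic functions on $\{|z|<3\rho\}\times\{|t|<t_2\}$.

Let $F$ be a limit in law along a subsequence. Then $F(z,0)=1$, and we may write $-\log F=\sum_{k\ge1}p_k(z)t^k/k$ as a formal series with analytic coefficients. By \eqref{formal} and \eqref{transfer}, $p_k(z)$ is the limit in law of $\Tr(R(z)\hat Y)^k$. Lemma \ref{words}(ii) and Fatou's lemma give $\E|p_k(z)|^2\le(k+1)q^k$. The mean value inequality then gives
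$$\E\sup_{|z|\le2\rho}|p_k(z)|\le C\sqrt{(k+1)q^k}.$$
So, almost surely, the series converges for $|z|\le2\rho$ and $|t|<t_2$, and $F$ has no zero there.

Let $\mathcal K=\{|z|\le2\rho\}\times\{|t|\le t_1\}$. The minimum modulus on $\mathcal K$ is a continuous functional, and it is almost surely positive for every subsequential limit. Hence
$$\lim_{s\downarrow0}\limsup_{N\to\infty}\mathbb P\big(\min_{\mathcal K}|F_N|<s\big)=0 .$$
Let $\Xi_N=\max_{\mathcal K}\|h/F_N\|$ when $F_N$ has no zero in $\mathcal K$, and $\Xi_N=0$ otherwise. It is tight by \eqref{sup}. Since the $\zeta_k(z)$ are the Taylor coefficients of $h/F_N$ in $t$, Cauchy's inequalities conclude the proof.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{propA}]
By Lemma \ref{decay}, with probability tending to one, $G=(I-RY)^{-1}R$ exists and $Ex=\sum_{k\ge1}\zeta_k$. Let $\zeta_l'$ be built on $x'$. Applying the lemma to $A'^*$ and $Y^*$, we also have
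$$G^*x'=\sum_{l\ge0}\tilde\zeta_l,\qquad\tilde\zeta_l=(R^*Y^*)^lR^*x',$$
with the same geometric decay.

Fix $z$, and $k,l$ with $k+l\ge1$. By \eqref{transfer}, we may replace $Y$ by $\hat Y$ in these vectors. Lemma \ref{words}(i) then gives
$$\langle\zeta'_l,B\zeta_k\rangle=\mathbf 1_{k=l}\,\sigma^2\tr(BRR^*)\,\psi^{k-1}\langle Rx',Rx\rangle+\oP,$$
and $\langle x',\zeta_k\rangle=\oP$ for $k\geq1$. The quantity
$$\langle\tilde\zeta_l,B\zeta_k\rangle=x'^*R(YR)^lB(RY)^kRx$$
consists of a single chain of length $k+l$, so it is also $\oP$.

By Lemma \ref{decay} and Cauchy's inequalities in $z$, all these vectors are Lipschitz on $\{|z|\le\rho\}$, with tight constants. The deterministic terms are Lipschitz too. A finite net therefore makes the estimates uniform in $|z|\le\rho$. The tails of the series in $k$ and $l$ are uniformly small by Lemma \ref{decay}. Summing gives \eqref{A1}, \eqref{A2} and \eqref{A3}.
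\end{proof}

\section{Proof of Proposition \ref{propB}}

In this section, constants depend only on $\eta$ and $\sigma$. Set
$$\mathcal T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad\mathcal Y=\begin{pmatrix}0&\hat Y\\\hat Y^*&0\end{pmatrix},\qquad\mathcal G=(\mathcal T+\mathcal Y-\ii\eta)^{-1}.$$
The lower right block of $\mathcal G$ is $\ii\eta(\eta^2+(T+\hat Y)^*(T+\hat Y))^{-1}$. The two diagonal blocks have the same normalized trace $\ii g$, with $0<g\le1/\eta$.

Let $x,x'\in\C^{2N}$ be deterministic unit vectors. Put $\alpha_p=|(x'^*\mathcal G)_p|$ and $\beta_p=|(\mathcal Gx)_p|$, so that $\sum_p\alpha_p^2$ and $\sum_p\beta_p^2$ are at most $\eta^{-2}$. The indices $i,j$ will range over $1\le i\le N<j\le2N$, and $y_{ij}=\mathcal Y_{ij}$. The derivatives of $\mathcal G$ in $y_{ij}$ and $\bar y_{ij}$ are
$$\partial\mathcal G=-\mathcal Ge_ie_j^*\mathcal G,\qquad\bar\partial\mathcal G=-\mathcal Ge_je_i^*\mathcal G.$$
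Let $\tilde{\mathcal G}$ be obtained by replacing $y_{ij}$ with any number of modulus at most $\epsilon$. The resolvent identity gives, for all $p$,
\begin{equation}\label{stab}
|(\tilde{\mathcal G}x-\mathcal Gx)_p|\le C\epsilon(\beta_i+\beta_j),\qquad|(x'^*\tilde{\mathcal G}-x'^*\mathcal G)_p|\le C\epsilon(\alpha_i+\alpha_j).
\end{equation}

\subsection{Concentration}

\begin{lemma}\label{var}
The variances of $\langle x',\mathcal Gx\rangle$ and of $g$ are at most $C\epsilon^2$.
\end{lemma}

\begin{proof}
Let $L_{ij}$ be the Lipschitz constant of $\langle x',\mathcal Gx\rangle$ as a function of $y_{ij}$ on the disc of radius $\epsilon$, the other entries being frozen. It is independent of $y_{ij}$. By \eqref{stab},
$$L_{ij}\le\alpha_i\beta_j+\alpha_j\beta_i+C\epsilon(\alpha_i+\alpha_j),$$
so that $\sum_{i,j}L_{ij}^2\le C(1+N\epsilon^2)$. The Efron--Stein inequality bounds the variance by $CN^{-1}\sum_{i,j}\E L_{ij}^2\le C\epsilon^2$. The bound for $g$ follows, since $\ii g$ is an average of diagonal entries of $\mathcal G$.
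\end{proof}

\subsection{The approximate subordination equation}

\begin{lemma}\label{master}
Let $\omega=\eta+\hat\sigma^2\E g$. Then $\|\E\mathcal G-(\mathcal T-\ii\omega)^{-1}\|\le C\epsilon$.
\end{lemma}

\begin{proof}
We use a cumulant expansion, as in \cite{KKP}. By \eqref{stab}, the second derivatives of $(\mathcal Gx)_i$ and $(\mathcal Gx)_j$ in $y_{ij},\bar y_{ij}$ are bounded by $C(\beta_i+\beta_j)$ on the whole disc of radius $\epsilon$. Moreover $\E|y_{ij}|^3\le C\epsilon/N$. Taylor's formula at $y_{ij}=0$ therefore gives
\begin{align*}
\E[y_{ij}(\mathcal Gx)_j]&=-\frac{\hat\sigma^2}N\E[\mathcal G_{jj}(\mathcal Gx)_i]-\E[y_{ij}^2]\,\E[\mathcal G_{ji}(\mathcal Gx)_j]+\Delta_{ij},\\
\E[\bar y_{ij}(\mathcal Gx)_i]&=-\frac{\hat\sigma^2}N\E[\mathcal G_{ii}(\mathcal Gx)_j]-\E[\bar y_{ij}^2]\,\E[\mathcal G_{ij}(\mathcal Gx)_i]+\Delta'_{ij},
\end{align*}
with $|\Delta_{ij}|+|\Delta_{ij}'|\le C\epsilon N^{-1}\E(\beta_i+\beta_j)$.

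Multiply the first line by $\overline{x'_i}$ and the second by $\overline{x'_j}$, and sum over $i,j$. The middle terms give bounded bilinear forms multiplied by $O(1/N)$. The remainders give $O(\epsilon)$, because
$$\sum_{i,j}(|x'_i|+|x'_j|)(\beta_i+\beta_j)\le CN$$
by the Cauchy--Schwarz inequality. With Lemma \ref{var}, we obtain
$$\E\langle x',\mathcal Y\mathcal Gx\rangle=-\ii\hat\sigma^2\,\E g\;\E\langle x',\mathcal Gx\rangle+O(\epsilon),$$
uniformly in $x,x'$. Since $(\mathcal T-\ii\eta)\mathcal G+\mathcal Y\mathcal G=I$, this means that $\|(\mathcal T-\ii\omega)\E\mathcal G-I\|\le C\epsilon$. It remains to multiply by $(\mathcal T-\ii\omega)^{-1}$, whose norm is at most $1/\eta$.
\end{proof}

The normalized trace of the lower right block in Lemma \ref{master} gives $\E g=\omega\tr(\omega^2+T^*T)^{-1}+O(\epsilon)$. This yields \eqref{B1}, since $\hat\sigma\to\sigma$. Lemmas \ref{var} and \ref{master} yield \eqref{B2} with $\hat Y$ in place of $Y$.

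Finally, let $\mathcal Y_0$ and $\mathcal G_0$ be built on $Y$ instead of $\hat Y$. Then
$$\|\mathcal G_0x-\mathcal Gx\|\le\eta^{-1}\|(\mathcal Y_0-\mathcal Y)\mathcal Gx\|.$$
The vector $\mathcal Gx$ is bounded and is a function of $\hat Y$, so the right-hand side is $\oP$ by \eqref{cond}. Proposition \ref{propB} is proved. \qed

\section{Proof of Theorems \ref{main} and \ref{all}}

\noindent{\bf Step A: proof of Theorem \ref{main}.}
Let $\rho=\delta^2/32$. The set $\mathcal O(r,\delta)$ is covered by a bounded number of discs of radius $\rho$ centered at points of $\mathcal O(r,\delta)$. It suffices to treat the eigenvalues in one of them, with center $z_0=z_0(N)$.

Take a singular value decomposition $z_0-A=\sum_is_i\mathbf u_i\mathbf v_i^*$, and set
\begin{equation}\label{split}
A''=\sum_{i:\,s_i<\delta}(\delta-s_i)\,\mathbf u_i\mathbf v_i^*,\qquad A'=A-A''.
\end{equation}
Then $\operatorname{rank}A''\le r$ and $\|A''\|\le\delta$. The resolvent $R(z)=(z-A')^{-1}$ satisfies $R(z_0)R(z_0)^*=\Gamma(z_0)$. We have $R(z)=R(z_0)(I+(z-z_0)R(z_0))^{-1}$, so for $|z-z_0|<4\rho$,
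$$\|R(z)\|\le\frac2\delta,\qquad\psi(z)\le\frac{1-\delta}{(1-\delta/8)^2}\le1-\frac\delta2 .$$
Thus Proposition \ref{propA} applies.

Let $(\lambda,v)$ be an eigenpair with $\lambda\in\mathcal O(r,\delta)$ and $|\lambda-z_0|\le\rho$. We evaluate $R,G,E$ at $\lambda$. The matrices $(RR^*)^{-1}$ and $\Gamma(\lambda)^{-1}$ differ from $H(\lambda)$ by matrices of rank at most $2r$ and $r$, respectively. So $RR^*-\Gamma(\lambda)$ has rank at most $3r$ and bounded norm. Hence
\begin{equation}\label{rank}
\tr(BRR^*)=\tr(B\Gamma(\lambda))+O(1/N),\qquad\psi(\lambda)=\varphi(\lambda)+O(1/N).
\end{equation}

Set $u=A''v$. The eigenvalue equation reads $(\lambda-A'-Y)v=u$, so that
$$v=w_0+\xi_0,\qquad w_0=Ru,\qquad\xi_0=Eu .$$
The vector $u$ is a combination of at most $r$ deterministic vectors $\mathbf u_i$, with coefficients bounded by one. By sesquilinearity, the estimates of Proposition \ref{propA} remain valid with $u$ in place of $x$ or $x'$. First, \eqref{A1} gives
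$$(\lambda-A)w_0=u-A''w_0=A''Eu=\oP\quad\text{in norm}.$$
Next, \eqref{A1}, \eqref{A2} and \eqref{rank} give
\begin{equation}\label{prof}
\langle w_0,B\xi_0\rangle=\oP,\qquad\langle\xi_0,B\xi_0\rangle=\frac{\sigma^2\tr(B\Gamma(\lambda))}{1-\varphi(\lambda)}\,\|w_0\|^2+\oP .
\end{equation}
With $B=I$, we find $1=\|v\|^2=\|w_0\|^2/(1-\varphi(\lambda))+\oP$. In other words,
$$\|w_0\|^2=1-\varphi(\lambda)+\oP,$$
and $1-\varphi(\lambda)\geq\delta$. Define $w=w_0/\|w_0\|$ and $\xi=v-\sqrt{1-\varphi(\lambda)}\,w$. Then $\|\xi-\xi_0\|=\oP$, and (i) and (ii) follow.

The same argument applies to $M^*$, with the decomposition $A^*=A'^*+A''^*$ and the same value of $\varphi$. It gives $\tilde v=G^*\tilde u$, where $\tilde u=A''^*\tilde v$. The vector $\tilde w$ is the normalization of $\tilde w_0=R^*\tilde u$, and $\|\tilde w_0\|^2=1-\varphi(\lambda)+\oP$. By \eqref{A3},
$$\langle\tilde v,Bv\rangle=\langle\tilde u,GBGu\rangle=\langle\tilde w_0,Bw_0\rangle+\oP,$$
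which is (iii). \qed

\medskip\noindent{\bf Step B: proof of Theorem \ref{all}.}
Here constants depend only on $\delta$ and $\sigma$. Fix $\eta\in(0,1)$ and a finite $\eta^4$-net of $\{|z|\le1/\delta\}$. Apply Proposition \ref{propB} with $T=A-z$ at each point $z$ of the net.

Given an eigenpair, choose $z$ in the net with $|z-\lambda|\le\eta^4$, and let $\omega$ be the corresponding number. Put $S=\eta^2+(M-z)^*(M-z)$. Then $\langle v,Sv\rangle\le\eta^2+\eta^8$, and the Cauchy--Schwarz inequality gives
$$|\langle x,v\rangle|^2\le\langle v,Sv\rangle\langle x,S^{-1}x\rangle\le\eta\omega\,\langle x,(\omega^2+H(z))^{-1}x\rangle+\eta^6+\oP .$$
The matrix $\ii\omega(\omega^2+H(z))^{-1}$ is a block of $(\mathcal T-\ii\omega)^{-1}$. It therefore changes by at most $\eta^4/\omega^2\le\eta^2$ in norm when $z$ is replaced by $\lambda$. Also, $\eta\omega/(\omega^2+s^2)$ is at most $\eta/\omega$ for all $s$, and at most $\eta/(2\delta)$ for $s\ge\delta$. Using \eqref{B1}, we obtain
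\begin{gather*}
|\langle x,v\rangle|^2\le\frac\eta\omega\,\|\Pi(\lambda)x\|^2+C\eta+\oP,\\
\frac\eta\omega\le1-\sigma^2\tr(\omega^2+H(\lambda))^{-1}+C\eta+o(1).
\end{gather*}
If $\omega\ge\sqrt\eta$, then $\eta/\omega\le\sqrt\eta$. If $\omega<\sqrt\eta$, then
$$(\omega^2+H(\lambda))^{-1}\ge(1+\eta/\delta^2)^{-1}\Gamma(\lambda).$$
In both cases, $\eta/\omega\le(1-\varphi(\lambda))_++C\sqrt\eta+o(1)$. Since $\eta$ is arbitrary, the theorem follows. \qed

\begin{proof}[Proof of Corollary \ref{spike}]
(i) Passing to subsequences, we may assume that $\varphi(\theta)$ has a limit $\phi$. Fix $\delta'\le\delta/2$, and let $\varphi'$ be defined with $\delta'$ in place of $\delta$. Singular values are $1$-Lipschitz in $z$. So $\varphi'(\lambda)=\phi+\oP$, and with probability tending to one, $A-\lambda$ has at most $r$ singular values below $\delta'$.

If $\phi\ge1$, apply Theorem \ref{all} to an orthonormal basis of $\ker(A-\theta)$. If $\phi<1$ and $\delta'$ is small, then $\lambda\in\mathcal O(r,\delta')$ with probability tending to one. Theorem \ref{main}(i) gives
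$$\|(I-P)w\|\le\|(A-\theta)w\|/\delta=\oP .$$
Theorem \ref{main}(ii) with $B=P$ gives $\|P\xi\|=\oP$. Hence $\|Pv\|^2=1-\phi+\oP$.

(ii) Take $z_0=\theta$ in \eqref{split}, so that $A''=\delta\tilde xx^*$. Then
$$\det(z-M)=\det(z-A'-Y)\,\big(1-\delta\langle x,G(z)\tilde x\rangle\big).$$
By Proposition \ref{propA}, with probability tending to one the first factor has no zero in $\{|z-\theta|\le\rho\}$. The second equals $f(z)+\oP$, where $f(z)=1-\delta\langle x,R(z)\tilde x\rangle$.

Since $R(\theta)\tilde x=x/\delta$ and $x^*R(\theta)=\tilde x^*/\delta$, we have $f(\theta)=0$ and $|f'(\theta)|=|\langle\tilde x,x\rangle|/\delta\ge1$. As $f$ is uniformly bounded, $|f(z)|\ge|z-\theta|/2$ on a disc of fixed radius. Rouch\'e's theorem, on this disc and on each smaller concentric one, proves the claims about $\lambda$. As in (i), $w$ and $\tilde w$ coincide with $x$ and $\tilde x$ up to phases and vanishing errors. Theorem \ref{main}(iii) with $B=I$ concludes the proof.
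\end{proof}

\begin{proof}[Proof of Remark \ref{jordan}]
The matrix $A$ differs from the cyclic shift $U$ by a matrix of rank one. For $|z|\le1-\delta$, it follows that $\operatorname{rank}\Pi(z)\le1$, and that $\Gamma(z)$ differs from $((U-z)^*(U-z))^{-1}$ by a matrix of bounded rank and norm. This last matrix is circulant, with diagonal entries $(1-|z|^2)^{-1}+o(1)$. Hence, for bounded diagonal $B$,
$$\sigma^2\tr(B\Gamma(z))=\frac{\sigma^2\tr B}{1-|z|^2}+o(1).$$
In particular, the compact set lies in $\mathcal O(1,\delta)$ for small $\delta$ and large $N$. The vector $\sqrt{1-|z|^2}\,(1,z,\dots,z^{N-1})^T$ has norm $1+o(1)$, and its image under $A-z$ is exponentially small. For $z=\lambda$ it therefore coincides with $w$, up to a phase and a vanishing error. Both claims now follow from Theorem \ref{main}.
\end{proof}

\appendix
\section{Truncation}

\begin{lemma}\label{trunc}
There are numbers $\epsilon_N\to0$, with $\epsilon_N\ge N^{-1/2}$, and matrices $\hat Y$ with the following properties for large $N$. The pairs $(Y_{ij},\hat Y_{ij})$ are i.i.d. The entries of $\hat Y$ are centered and bounded by $\epsilon_N$. For every vector $u$ which is a function of $\hat Y$,
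\begin{equation}\label{cond}
\E\big[\|(Y-\hat Y)u\|^2+\|(Y-\hat Y)^*u\|^2\,\big|\,\hat Y\big]\le\epsilon_N\|u\|^2 .
\end{equation}
In particular, $N\E|Y_{11}-\hat Y_{11}|^2\to0$ and $\hat\sigma^2:=N\E|\hat Y_{11}|^2\to\sigma^2$.
\end{lemma}

\begin{proof}
By \eqref{lind}, we can choose $\tau=\tau_N\to0$, with $\tau\ge N^{-1/2}$, such that $N\E[|y|^2\mathbf 1_{|y|>\tau}]\le\tau^3$ for large $N$. Put $b=\mathbf 1_{|y|>\tau}$. Then
$$p:=\E b\le\tau/N,\qquad|\E[by]|\le\tau^2/N.$$
Let $y'$ be independent of $y$, with the law of $y$ conditioned on $|y|\le\tau$, and set $s=(1-b)y+by'$. The variable $s$ has the law of $y'$ and is independent of $(b,by)$. Its mean $\mu=-\E[by]/(1-p)$ satisfies $|\mu|\le2\tau^2/N$.

Define $\hat y=s-\mu$, independently for each entry, and $\epsilon_N=2\tau$. We have $y-\hat y=b(y-s)+\mu$. Given $\hat Y$, the entries of $Y-\hat Y$ are thus independent, with means of modulus at most $4\tau^2/N$ and variances at most $4\tau^3/N$. The matrix of means has norm at most $4\tau^2$. So each of the two terms in \eqref{cond} is at most $(16\tau^4+4\tau^3)\|u\|^2$, which proves \eqref{cond} for large $N$. Taking $u=e_1$ gives the last assertions.
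\end{proof}

\end{document}
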